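\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\vol}{\,\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\logeps}{|\log\varepsilon|}

\title{Ginzburg-Landau solutions concentrating near a nondegenerate geodesic, by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
By a theorem of Colinet, Jerrard and Sternberg, an embedded nondegenerate closed geodesic that bounds a surface in a closed oriented Riemannian $3$-manifold is the limiting energy and vorticity concentration set of solutions of the Ginzburg-Landau equations. The known proofs combine a degree argument, the convergence of the Ginzburg-Landau heat flow to a Brakke flow, and a rigidity theorem for stationary varifolds.

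We give a short proof that uses none of these. The solutions are found by minimizing the maximum of the energy over a finite-dimensional family of deformations of the manifold. The only result about the Ginzburg-Landau functional that we quote is its Gamma-convergence.

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold. This paper concerns solutions $u:M\to\C$ of the Ginzburg-Landau equations
\begin{equation}\label{GL}
-\Delta u+\frac1{\ep^2}(|u|^2-1)u=0,
\end{equation}
which are the Euler-Lagrange equations of
\[
E_\ep(u):=\frac1{\pi\logeps}\int_M e_\ep(u)\vol_g,\qquad
e_\ep(u):=\frac12|\nabla u|^2+\frac1{4\ep^2}(|u|^2-1)^2 .
\]
The vorticity of $u=u^1+iu^2$ is the $2$-form $Ju:=du^1\wedge du^2$. For solutions with bounded $E_\ep$, the part of the energy that concentrates as $\ep\to0$ does so on a generalized minimal surface of codimension $2$, see \cite{BBO,Stern}. In the opposite direction, one may prescribe the minimal surface and look for solutions that concentrate on it.

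If the surface is an isolated local minimizer of area, such solutions are obtained by minimizing $E_\ep$ in a neighborhood of it. This is the method of Kohn and Sternberg \cite{KS}, combined with the Gamma-convergence results of \cite{JSon,ABO}. Unstable surfaces are harder. Gluing constructions exist for the Allen-Cahn equation \cite{PR} and for the magnetic Ginzburg-Landau equations \cite{BdP}. For \eqref{GL}, the minmax theory of Jerrard and Sternberg \cite{JSt}, adapted to manifolds by Mesaric \cite{Mesaric}, yields solutions with the expected energy but does not locate their vorticity. The following result settled the matter for geodesics.

\begin{theorem}[Colinet, Jerrard and Sternberg \cite{CJS}]\label{thm:1a}
Suppose that $(M,g)$ is closed, oriented and $3$-dimensional, and that $\gamma$ is an embedded nondegenerate closed geodesic of length $L$ which is the boundary, in the sense of Stokes' Theorem, of a $2$-dimensional submanifold $S$. Then for some $\ep_1>0$, equation \eqref{GL} has solutions $u_\ep$, $0<\ep<\ep_1$, such that as $\ep\to0$,
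\[
\frac1\pi\int_M\varphi\wedge Ju_\ep\to\int_\gamma\varphi
\qquad\mbox{and}\qquad
\frac1{\pi\logeps}\int_M\phi\,e_\ep(u_\ep)\vol_g\to\int_\gamma\phi\,d\calH^1
\]
for all smooth $1$-forms $\varphi$ and all smooth functions $\phi$.
\end{theorem}

The proof in \cite{CJS} selects a trajectory of the Ginzburg-Landau heat flow by a degree argument. To keep this trajectory near $\gamma$, it invokes the theorem of Bethuel, Orlandi and Smets \cite{BOS} on convergence to Brakke flow, extended to manifolds in \cite{Colinet}, and proves a rigidity theorem for stationary varifolds based on \cite{AA}. De Philippis and Pigati \cite{DP} extended the result to all dimensions and to other energies. They follow the same strategy, with a new proof of the rigidity theorem.

Our purpose is to prove Theorem \ref{thm:1a} by minimization alone. We also recover the convergence of the vorticity in the flat norm shown in \cite{CJS}; see Theorem \ref{thm:1}. Let $\ell$ be the index of $\gamma$. The argument has three parts.

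\begin{itemize}
\item In Section \ref{sec:3} we introduce a linear map $P$, with values in $\R^\ell$, that measures the displacement of a cycle in the unstable directions. We show that $\gamma$ is a strict local minimizer of the length plus $\Lambda|P|^2$.

\item In Section \ref{sec:4} we define diffeomorphisms $\Phi_w$ of $M$, for $w$ in a small ball $W\subset\R^\ell$, that push $\gamma$ in these directions. If the vorticity of $v$ is close to $\gamma$ and its energy is close to $L$, then $w\mapsto E_\ep(v\circ\Phi_w^{-1})$ turns out to be strictly concave.

\item In Section \ref{sec:5} we minimize
\[
v\mapsto\max_{w\in W}E_\ep(v\circ\Phi_w^{-1})+\Lambda\big|P(\mbox{vorticity of }v)\big|^2
\]
near $\gamma$. By concavity, the maximum for the minimizer $v$ is attained at only one point $\bar w$, so we can differentiate. Varying $v$ along the diffeomorphisms shows that the penalty vanishes. Varying $v$ arbitrarily then shows that $v\circ\Phi_{\bar w}^{-1}$ solves \eqref{GL}.
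\end{itemize}

Several of the ingredients have a history. The penalized length goes back to White \cite{White}, and versions of Proposition \ref{prop:min} appear in \cite{JSt,Mesaric,DP}; we give a short direct proof. Limits of second inner variations of $E_\ep$ were computed by Le \cite{Le}, see also \cite{Cheng,MK}, in order to pass stability and index bounds from given solutions to their limit. Proposition \ref{prop:concave} is a statement of this kind for maps that need not solve any equation. Concavity along a finite-dimensional family of diffeomorphisms is also how Marques and Neves \cite{MN} define instability of a varifold. Minimizing a fiberwise maximum is the idea behind the Nehari manifold, see for instance \cite{SW}, and we differentiate the maximum as in Danskin's theorem \cite{Danskin}. As far as we know, what is new is the use of these ideas to bring the unstable case within reach of the method of \cite{KS}.

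We treat only dimension $3$. The dimension matters most in Proposition \ref{prop:min}, whose higher-dimensional counterpart is proved in \cite{DP}. We expect the rest of the argument to adapt, but we do not carry this out.

\section{Background and notation}\label{sec:2}

The hypotheses of Theorem \ref{thm:1a} are in force from now on. We may take $M$ to be connected, since we can set $u_\ep=1$ on components that do not contain $\gamma$.

\subsection{Geometry near the geodesic}

We parametrize $\gamma:\R/L\Z\to M$ by arclength and call its image $\Gamma$. The length of a curve $c$ is denoted by $|c|$. As $M$ is oriented, there is a smooth $L$-periodic orthonormal frame $\Xi_1,\Xi_2$ of the normal bundle of $\Gamma$. For small $r_0>0$, the map
\[
(y,t)\mapsto\exp_{\gamma(t)}\big(y^1\Xi_1(t)+y^2\Xi_2(t)\big),\qquad |y|<r_0,\quad t\in\R/L\Z,
\]
provides coordinates on a tube around $\Gamma$. The frame $\partial_{y^1},\partial_{y^2},\partial_t$ is orthonormal along $\Gamma$. For fixed $t$, the $y^i$ are normal coordinates centered at $\gamma(t)$ restricted to a plane, so
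\begin{equation}\label{normal}
(\partial_{y^i},\partial_{y^j})_g=\delta_{ij}+O(|y|^2).
\end{equation}
We fix $\chi\in C_c^\infty(\{|y|<r_0\})$ with $\chi=1$ for $|y|\le r_0/2$, and we use the frame to regard normal vector fields as maps $\xi:\R/L\Z\to\R^2$.

The second variation of length at $\gamma$ is the index form
\[
Q(\xi):=\int_0^L\Big(|\nabla_{\gamma'}\xi|^2-(R(\xi,\gamma')\gamma',\xi)_g\Big)\,dt .
\]
Nondegeneracy means that the associated Jacobi operator has eigenvalues
\[
\lambda_1\le\dots\le\lambda_\ell<0<\lambda_{\ell+1}\le\dots
\]
for some $\ell\ge0$. Let $\xi_1,\xi_2,\dots$ be corresponding $L^2$-orthonormal smooth eigensections. (If $\ell=0$, then $\R^\ell=\{0\}$ below.) We fix $\Lambda>|\lambda_1|$. Then for some $\kappa_0>0$,
\begin{equation}\label{coercive}
Q(\xi)+\Lambda\sum_{j=1}^\ell(\xi,\xi_j)_{L^2}^2\ge\kappa_0\|\xi\|_{H^1}^2\qquad\mbox{for all }\xi\in H^1 .
\end{equation}
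Indeed, the left-hand side controls $\|\xi\|_{L^2}^2$ by the eigenfunction expansion, and it is also at least $\frac12\|\xi\|_{H^1}^2-C\|\xi\|_{L^2}^2$.

We will also need the second variation of $\int|c'|^2$. Write a loop near $\gamma$ in coordinates as $c(s)=(y(s),s+\sigma(s))$, with $\zeta=(y,\sigma)\in H^1(\R/L\Z;\R^2\times\R)$. Then $\int|c'|^2$ is a smooth function of $\zeta$ near $0$ in $H^1$, because the integrand is quadratic in the derivatives and $H^1\subset C^0$. Taylor's formula gives
\begin{equation}\label{taylor}
\int_0^L|c'|^2ds=L+Q(y)+\|\sigma'\|_{L^2}^2+o(\|\zeta\|_{H^1}^2).
\end{equation}

\subsection{Currents and Jacobians}

A Lipschitz curve $c$ defines the $1$-current $T_c(\varphi):=\int_c\varphi$. We write $\mass$ for mass, and by an \emph{integral cycle} we mean an integer multiplicity rectifiable $1$-current of finite mass without boundary. By \cite[4.2.25]{Federer}, every integral cycle is a finite or countable sum
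\begin{equation}\label{loops}
T=\sum_iT_{c^i},\qquad\mbox{with}\quad\mass(T)=\sum_i|c^i|,
\end{equation}
where the $c^i$ are nonconstant closed Lipschitz curves.

For $u\in H^1(M;\C)$, the vorticity defines the $1$-current
\begin{equation}\label{Tu}
T[u](\varphi):=\frac1\pi\int_M\varphi\wedge Ju=\frac1\pi\int_Mu^1\,d\varphi\wedge du^2 .
\end{equation}
It does not depend on the metric. By the last expression and Rellich's theorem, $u\mapsto T[u](\varphi)$ is sequentially weakly continuous on $H^1$ for each smooth $\varphi$. If $\Phi$ is an orientation-preserving diffeomorphism of $M$, then
\begin{equation}\label{push}
T[u\circ\Phi^{-1}](\varphi)=T[u](\Phi^*\varphi).
\end{equation}

We measure currents in the $W^{-1,4/3}$ norm and in the flat norm,
\[
\|T\|_*:=\sup\{T(\varphi):\|\varphi\|_{W^{1,4}}\le1\},\qquad
\|T\|_\calF:=\inf\{\mass(N):\partial N=T\}.
\]
If $T$ vanishes on closed forms, as $T[u]$ and $T_\gamma$ do, then
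\begin{equation}\label{flat}
\|T\|_\calF\le C\|T\|_* .
\end{equation}
To see this, note that by Hodge theory every smooth $1$-form $\varphi$ differs by a closed form from one whose $W^{1,4}$ norm is at most $C\|d\varphi\|_{L^4}$. Thus $|T(\varphi)|\le C\|T\|_*\|d\varphi\|_{L^\infty}$, and the Hahn-Banach theorem extends $d\varphi\mapsto T(\varphi)$ to the required $2$-current $N$.

\subsection{Gamma-convergence}

We write $E_\ep(\,\cdot\,;\tilde g)$ and $\mass_{\tilde g}$ for the energy and mass computed in a metric $\tilde g$ other than $g$. The next theorem is due to Jerrard and Soner \cite{JSon} and to Alberti, Baldo and Orlandi \cite{ABO} in Euclidean domains. The form stated here is Theorem C of \cite{CDO}, for the trivial bundle with the trivial connection.

\begin{theorem}\label{thm:Gamma}
Let $\tilde g$ be any smooth Riemannian metric on $M$.

\smallskip
{\bf 1}. If $\ep_k\to0$ and $E_{\ep_k}(u_k;\tilde g)$ is bounded, then along a subsequence, $\|T[u_k]-T\|_*\to0$ for some integral cycle $T$, and $\mass_{\tilde g}(T)\le\liminf E_{\ep_k}(u_k;\tilde g)$.

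\smallskip
{\bf 2}. If $T$ is the boundary of an integral $2$-current, then there are maps $u_\ep\in H^1(M;\C)$ with $\|T[u_\ep]-T\|_*\to0$ and $\limsup_{\ep\to0}E_\ep(u_\ep;\tilde g)\le\mass_{\tilde g}(T)$.
\end{theorem}

We call $(u_\ep)\subset H^1(M;\C)$, defined for all small $\ep>0$, a \emph{recovery family} if
\[
\|T[u_\ep]-T_\gamma\|_*\to0\qquad\mbox{and}\qquad\limsup_{\ep\to0}E_\ep(u_\ep)\le L .
\]
Recovery families exist by part 2, since $\gamma=\partial S$. By part 1, each of them satisfies $E_\ep(u_\ep)\to L$.

\section{A minimality result for cycles near the geodesic}\label{sec:3}

For $j=1,\dots,\ell$ we define $\omega_j:=\chi(y)\,(y\cdot\xi_j(t))\,dt$, extended by zero outside the tube, and we set
\[
P(T):=\big(T(\omega_1),\dots,T(\omega_\ell)\big)\in\R^\ell .
\]
To express that a cycle is near $\gamma$, we fix a smooth vector field $Z$ on $M$ with $Z=\gamma'$ on $\Gamma$ and $|Z|<1$ elsewhere, and we let $\omega_0:=(Z,\cdot)_g$. Note that $P(T_\gamma)=0$ and $T_\gamma(\omega_0)=L$.

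\begin{proposition}\label{prop:min}
There exists $\delta>0$ such that $T_\gamma$ is the only integral cycle $T$ with
\begin{equation}\label{min.hyp}
\mass(T)+\Lambda|P(T)|^2\le L\qquad\mbox{and}\qquad T(\omega_0)\ge(1-\delta)L .
\end{equation}
\end{proposition}

\begin{proof}
If not, then for every $k\ge2$ there is an integral cycle $T_k\ne T_\gamma$ that satisfies \eqref{min.hyp} with $\delta=1/k$.

\medskip\noindent{\it Step 1: One loop of $T_k$ converges to $\gamma$.}
Since $T_k(\omega_0)\ge(1-\frac1k)\mass(T_k)>0$, some loop $c_k$ in the decomposition \eqref{loops} of $T_k$ satisfies
\begin{equation}\label{goodloop}
\int_{c_k}\omega_0\ge\Big(1-\frac1k\Big)|c_k| .
\end{equation}
A short loop $c$ lies in a coordinate ball of radius $C|c|$. Subtracting a constant form from $\omega_0$ in these coordinates, we see that $|\int_c\omega_0|\le C|c|^2$. Hence \eqref{goodloop} keeps $|c_k|$ bounded away from $0$.

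Parametrize $c_k$ on $\R/L\Z$ with constant speed $\alpha_k=|c_k|/L\le1$. Along a subsequence, $\alpha_k\to\alpha\in(0,1]$ and $c_k$ converges uniformly to a loop $c$. By \eqref{goodloop} and $|Z|\le1$,
\[
\int_0^L|c_k'-\alpha_kZ(c_k)|^2ds\le2\alpha_k\Big(|c_k|-\int_{c_k}\omega_0\Big)\le\frac{2L}k .
\]
Thus $c_k\to c$ in $H^1$, with $c'=\alpha Z(c)$ and $|c'|=\alpha$. It follows that $|Z(c)|=1$, so $c$ runs along $\Gamma$ and $c(s)=\gamma(s_0+\alpha s)$ for some $s_0$. As $c$ is $L$-periodic and $\gamma$ is injective, $\alpha=1$. After translating the parameter of each $c_k$, we may therefore write, for large $k$,
\[
c_k(s)=(y_k(s),s+\sigma_k(s)),\qquad\int_0^L\sigma_k\,ds=0,\qquad\zeta_k:=(y_k,\sigma_k)\to0\ \mbox{ in }H^1 .
\]

\noindent{\it Step 2: This loop is $\gamma$, and there are no others.}
Because $c_k$ has constant speed, $|c_k|^2=L\int_0^L|c_k'|^2ds$, and \eqref{taylor} yields
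\[
|c_k|=L+\frac12Q(y_k)+\frac12\|\sigma_k'\|_{L^2}^2+o(\|\zeta_k\|_{H^1}^2).
\]
Also, for $1\le j\le\ell$,
\[
T_{c_k}(\omega_j)=\int_0^Ly_k(s)\cdot\xi_j(s+\sigma_k(s))\,(1+\sigma_k'(s))\,ds=(y_k,\xi_j)_{L^2}+O(\|\zeta_k\|_{H^1}^2).
\]
By \eqref{coercive} and the Poincar\'e inequality for $\sigma_k$, there is thus $\kappa_1>0$ such that
\[
|c_k|+\frac\Lambda2|P(T_{c_k})|^2\ge L+\kappa_1\|\zeta_k\|_{H^1}^2\qquad\mbox{for large }k .
\]
The remaining loops of $T_k$ have total length $m_k:=\mass(T_k)-|c_k|\le L-|c_k|\to0$. We have $|P(T_k)-P(T_{c_k})|\le Cm_k$, and so $|P(T_k)|^2\ge\frac12|P(T_{c_k})|^2-Cm_k^2$. Altogether,
\[
L\ge\mass(T_k)+\Lambda|P(T_k)|^2\ge L+\kappa_1\|\zeta_k\|_{H^1}^2+m_k-Cm_k^2 .
\]
For large $k$ this forces $\zeta_k=0$ and $m_k=0$. Then $T_k=T_\gamma$, a contradiction.
\end{proof}

\section{Deforming a recovery family}\label{sec:4}

\subsection{Energies with variable coefficients}

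Composing a map with a diffeomorphism amounts to changing the coefficients in the energy, so we first study general coefficients. For a smooth symmetric bilinear form $a$ on $T^*M$ and a smooth function $b$, let
\[
I_\ep(u;a,b):=\frac1{\pi\logeps}\int_M\Big(\frac12\sum_{i=1}^2a(du^i,du^i)+\frac b{4\ep^2}(|u|^2-1)^2\Big)\vol_g .
\]
This is linear in $(a,b)$, and
\begin{equation}\label{Ibound}
|I_\ep(u;a,b)|\le C(\|a\|_{L^\infty}+\|b\|_{L^\infty})\,E_\ep(u).
\end{equation}
Along $\Gamma$, we denote by $a^\perp$ the $2\times2$ matrix with entries $a(dy^i,dy^j)$.

Given a metric $\tilde g$, written as a matrix in a $g$-orthonormal frame, we have
\begin{equation}\label{dictionary}
E_\ep(u;\tilde g)=I_\ep(u;a,\rho)\qquad\mbox{for}\quad\rho=\sqrt{\det\tilde g},\quad a=\rho\,\tilde g^{-1}.
\end{equation}
In dimension $3$ the relation between $a$ and $\tilde g$ is equivalent to $\tilde g=(\det a)\,a^{-1}$. So every positive definite $a$ comes from a metric $\tilde g$, and by Cramer's rule,
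\begin{equation}\label{cramer}
|\gamma'|_{\tilde g}=\sqrt{\det a^\perp}.
\end{equation}

\begin{lemma}\label{lem:coeff}
For every recovery family $(u_\ep)$ and all smooth $a,b$,
\[
\lim_{\ep\to0}I_\ep(u_\ep;a,b)=\frac12\int_0^L\tr a^\perp\,dt .
\]
\end{lemma}

\begin{proof}
Suppose first that $a$ and $b$ are positive. Let $\tilde g$ and $\rho$ correspond to $a$ as in \eqref{dictionary}, and choose a constant $K$ with $b\ge K^{-2}\rho$. Then
\[
I_\ep(u_\ep;a,b)\ge\frac{|\log(K\ep)|}{\logeps}\,E_{K\ep}(u_\ep;\tilde g).
\]
Since $T[u_\ep]\to T_\gamma$, part 1 of Theorem \ref{thm:Gamma} and \eqref{cramer} give
\[
\liminf_{\ep\to0}I_\ep(u_\ep;a,b)\ge\mass_{\tilde g}(T_\gamma)=\int_0^L\sqrt{\det a^\perp}\,dt .
\]
For general $(a,b)$, we apply this to the pair $(g^{-1}+sa,1+sb)$, which is positive when $|s|$ is small. By linearity, and because $I_\ep(u_\ep;g^{-1},1)=E_\ep(u_\ep)\to L$,
\[
\liminf_{\ep\to0}\,sI_\ep(u_\ep;a,b)\ge\int_0^L\sqrt{\det(\mathrm{Id}+sa^\perp)}\,dt-L=\frac s2\int_0^L\tr a^\perp\,dt+O(s^2).
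\]
The lemma follows on dividing by $s$ and letting $s\to0$ from each side.
\end{proof}

\subsection{Concavity in the unstable directions}

For $w\in\R^\ell$, set $\xi_w:=w_1\xi_1+\dots+w_\ell\xi_\ell$ and
\[
\Phi_w(y,t):=\big(y+\chi(y)\xi_w(t),\,t\big),
\]
with $\Phi_w$ equal to the identity outside the tube. We only consider $w$ so small that $\Phi_w$ is an orientation-preserving diffeomorphism and $|\xi_w|<r_0/2$. The curve $\gamma_w:=\Phi_w\circ\gamma$ is the graph $t\mapsto(\xi_w(t),t)$, and therefore
\begin{equation}\label{gammaw}
P(T_{\gamma_w})=w,\qquad|\gamma_w|=L+\frac12\sum_{j=1}^\ell\lambda_jw_j^2+O(|w|^3).
\end{equation}
Let $(a_w,\rho_w)$ be the coefficients associated by \eqref{dictionary} with the metric $g_w:=\Phi_w^*g$. A change of variables shows that
\begin{equation}\label{change}
E_\ep(v\circ\Phi_w^{-1})=E_\ep(v;g_w)=I_\ep(v;a_w,\rho_w).
\end{equation}
In particular, this quantity is a smooth function of $w$ for every $v\in H^1(M;\C)$.

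\begin{proposition}\label{prop:concave}
There is a closed ball $W\subset\R^\ell$, centered at $0$ and of positive radius, with the following property. Let $(v_\ep)$ be any recovery family, and let $h_\ep(w):=E_\ep(v_\ep\circ\Phi_w^{-1})$. Then for all small $\ep$, the function $h_\ep$ has exactly one maximum point $w_\ep$ in $W$. Moreover, $w_\ep\to0$ and $h_\ep(w_\ep)\to L$ as $\ep\to0$.
\end{proposition}

\begin{proof}
By \eqref{change} and Lemma \ref{lem:coeff}, $h_\ep$ converges pointwise to the smooth function
\[
h(w):=\frac12\int_0^L\tr a_w^\perp\,dt,
\]
which does not depend on the family. Derivatives of $h_\ep$ fall only on the coefficients $(a_w,\rho_w)$, so by \eqref{Ibound} those of each order are bounded uniformly in $\ep$. By the Arzel\`a-Ascoli theorem, $h_\ep\to h$ in $C^2$ on a fixed ball around $0$.

We now compare $h(w)$ with $|\gamma_w|$. At the point $\gamma(t)$, the differential of $\Phi_w$ maps $\partial_{y^i}$ to $\partial_{y^i}$ and $\partial_t$ to $\gamma_w'(t)$. We have $|\gamma_w'|^2=1+O(|w|^2)$, because the linear term is $2(\nabla_{\gamma'}\xi_w,\gamma')_g=2\frac d{dt}(\xi_w,\gamma')_g=0$. In view of \eqref{normal}, the matrix of $g_w$ along $\Gamma$, in the frame $\partial_{y^1},\partial_{y^2},\partial_t$, is thus
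\[
g_w=\begin{pmatrix}\mathrm{Id}&\beta\\ \beta^T&1\end{pmatrix}+O(|w|^2),\qquad\beta=O(|w|).
\]
The first order term is off the block diagonal, so it contributes nothing at first order to the determinant or to the diagonal blocks of the inverse. Hence $a_w^\perp=\mathrm{Id}+O(|w|^2)$. For $2\times2$ matrices, $\frac12\tr(\mathrm{Id}+B)=\sqrt{\det(\mathrm{Id}+B)}+O(|B|^2)$. Using \eqref{cramer} and \eqref{gammaw}, we obtain
\[
h(w)=|\gamma_w|+O(|w|^4)=L+\frac12\sum_{j=1}^\ell\lambda_jw_j^2+O(|w|^3).
\]
Since $\lambda_1,\dots,\lambda_\ell<0$, we can choose $W$ so small that $D^2h$ is negative definite on $W$. Then $0$ is the only maximum point of $h$ in $W$, and $h(0)=L$. By the $C^2$ convergence, $h_\ep$ is strictly concave on $W$ for small $\ep$, and all the assertions follow.
\end{proof}

\section{Proof of the main result}\label{sec:5}

We prove Theorem \ref{thm:1a} in the following form.

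\begin{theorem}\label{thm:1}
There is a recovery family $(u_\ep)_{0<\ep<\ep_1}$ consisting of smooth solutions of \eqref{GL}. In particular,
\[
\|T[u_\ep]-T_\gamma\|_\calF\to0\qquad\mbox{and}\qquad E_\ep(u_\ep)\to L\qquad\mbox{as }\ep\to0 .
\]
\end{theorem}

The statement about the flat norm comes from \eqref{flat}. The first limit in Theorem \ref{thm:1a} holds for any recovery family by definition, and the second is Lemma \ref{lem:coeff} with $(a,b)=(\phi g^{-1},\phi)$.

\begin{proof}
With $\delta$ from Proposition \ref{prop:min} and $W$ from Proposition \ref{prop:concave}, define
\begin{align*}
\calA&:=\{v\in H^1(M;\C):T[v](\omega_0)\ge(1-\delta)L\},\\
G_\ep(v,w)&:=E_\ep(v\circ\Phi_w^{-1})+\Lambda|P(T[v])|^2,\\
F_\ep(v)&:=\max_{w\in W}G_\ep(v,w).
\end{align*}

\noindent{\it Step 1: $F_\ep$ has minimizers $v_\ep$ in $\calA$, and they form a recovery family.}
Take any recovery family $(\hat v_\ep)$. Then $\hat v_\ep\in\calA$ for small $\ep$, and $P(T[\hat v_\ep])\to0$. By Proposition \ref{prop:concave}, $F_\ep(\hat v_\ep)\to L$.

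For fixed $\ep$, the weak continuity of \eqref{Tu} shows that $\calA$ is sequentially weakly closed in $H^1$. Together with \eqref{change}, it shows that each $G_\ep(\cdot,w)$ is sequentially weakly lower semicontinuous. Hence so is their supremum $F_\ep$. Finally, $F_\ep\ge G_\ep(\cdot,0)\ge E_\ep$ is coercive on $H^1$. So $F_\ep$ attains its minimum over $\calA$ at some $v_\ep$, and
\[
E_\ep(v_\ep)+\Lambda|P(T[v_\ep])|^2\le F_\ep(v_\ep)\le F_\ep(\hat v_\ep)=L+o(1).
\]
By Theorem \ref{thm:Gamma}, every sequence $\ep_k\to0$ has a subsequence along which $T[v_{\ep_k}]$ converges in $\|\cdot\|_*$ to an integral cycle satisfying \eqref{min.hyp}. By Proposition \ref{prop:min}, this cycle is $T_\gamma$. Thus $(v_\ep)$ is a recovery family.

We may now apply Proposition \ref{prop:concave} to $(v_\ep)$; let $h_\ep$ and $w_\ep$ be as there. For all small $\ep$, we have $T[v_\ep](\omega_0)>(1-\delta)L$, and $w_\ep$ is the only maximum point of $G_\ep(v_\ep,\cdot)$ in $W$ and lies in the interior of $W$. From here on we consider only such $\ep$.

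\medskip\noindent{\it Step 2: A first variation formula.}
Let $v^s\in H^1(M;\C)$ be defined for $s$ near $0$, with $v^0=v_\ep$. Assume that $T[v^s](\omega_0)$ is continuous in $s$ and that $f(s,w):=G_\ep(v^s,w)$ is of class $C^1$. We claim that
\begin{equation}\label{firstvar}
\frac d{ds}\Big|_{s=0}G_\ep(v^s,w_\ep)=0 .
\end{equation}
Let $w^s$ be a maximum point of $f(s,\cdot)$ in $W$. Any limit point of $w^s$ as $s\to0$ maximizes $f(0,\cdot)$, so $w^s\to w_\ep$. For small $s$ we have $v^s\in\calA$, and therefore
\[
f(s,w^s)=F_\ep(v^s)\ge F_\ep(v_\ep)\ge f(0,w^s).
\]
By the mean value theorem, $s\,\partial_sf(s',w^s)\ge0$ for some $s'$ between $0$ and $s$. Letting $s\to0$ from each side, we get $\partial_sf(0,w_\ep)=0$, which is \eqref{firstvar}.

\medskip\noindent{\it Step 3: The penalty vanishes.}
Fix $k\in\{1,\dots,\ell\}$, let $e_k$ be the $k$th basis vector of $\R^\ell$, and set
\[
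\Theta_s:=\Phi_{w_\ep}^{-1}\circ\Phi_{w_\ep+se_k},\qquad v^s:=v_\ep\circ\Theta_s^{-1}.
\]
By \eqref{push}, $T[v^s](\omega_j)=T[v_\ep](\Theta_s^*\omega_j)$ for $0\le j\le\ell$, and
\[
G_\ep(v^s,w)=E_\ep\big(v_\ep;(\Phi_w\circ\Theta_s)^*g\big)+\Lambda\sum_{j=1}^\ell\big(T[v_\ep](\Theta_s^*\omega_j)\big)^2 .
\]
These expressions are smooth in $(s,w)$, so Step 2 applies. For $w=w_\ep$ the first term on the right is $h_\ep(w_\ep+se_k)$. Its derivative at $s=0$ vanishes, since $w_\ep$ is an interior maximum point of $h_\ep$. Thus \eqref{firstvar} reduces to
\[
\sum_{j=1}^\ell T[v_\ep](\omega_j)\,B^\ep_{jk}=0,\qquad\mbox{where}\quad B^\ep_{jk}:=T[v_\ep]\Big(\frac d{ds}\Big|_{s=0}\Theta_s^*\omega_j\Big).
\]
As $\ep\to0$ we have $w_\ep\to0$, so the form in parentheses converges in $C^1$ to $\frac d{ds}\big|_{s=0}\Phi_{se_k}^*\omega_j$. Since also $\|T[v_\ep]-T_\gamma\|_*\to0$, it follows from \eqref{gammaw} that
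\[
B^\ep_{jk}\to\frac d{ds}\Big|_{s=0}T_{\gamma_{se_k}}(\omega_j)=\delta_{jk}.
\]
The matrix $B^\ep$ is therefore invertible for small $\ep$, and we conclude that $P(T[v_\ep])=0$.

\medskip\noindent{\it Step 4: Conclusion.}
Define $u_\ep:=v_\ep\circ\Phi_{w_\ep}^{-1}$. Given $\eta\in C^\infty(M;\C)$, let $v^s:=v_\ep+s\,\eta\circ\Phi_{w_\ep}$. Then $T[v^s](\omega_0)$ is a polynomial in $s$, and $G_\ep(v^s,w)$ is a polynomial in $s$ whose coefficients are smooth in $w$. So Step 2 applies again. By Step 3, $|P(T[v^s])|^2=O(s^2)$, and \eqref{firstvar} becomes
\[
\frac d{ds}\Big|_{s=0}E_\ep(u_\ep+s\eta)=0 .
\]
Thus $u_\ep$ is a weak solution of \eqref{GL}. As $H^1\subset L^6$, we have $\Delta u_\ep\in L^2$. Hence $u_\ep\in H^2\subset C^0$, and $u_\ep$ is smooth by elliptic regularity.

Finally, $E_\ep(u_\ep)=h_\ep(w_\ep)\to L$. By \eqref{push} and $w_\ep\to0$,
\[
T[u_\ep](\varphi)=T[v_\ep](\Phi_{w_\ep}^*\varphi)\to T_\gamma(\varphi)\qquad\mbox{for every smooth $1$-form }\varphi,
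\]
and the compactness in Theorem \ref{thm:Gamma} improves this to convergence in $\|\cdot\|_*$. So $(u_\ep)$ is a recovery family.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABO} G. Alberti, S. Baldo and G. Orlandi, Variational convergence for functionals of Ginzburg-Landau type. \emph{Indiana Univ. Math. J.} 54 (2005), 1411--1472.

\bibitem{AA} W. K. Allard and F. J. Almgren, The structure of stationary one dimensional varifolds with positive density. \emph{Invent. Math.} 34 (1976), 83--97.

\bibitem{BdP} M. Badran and M. del Pino, Solutions of the Ginzburg-Landau equations concentrating on codimension-2 minimal submanifolds. arXiv:2211.03131.

\bibitem{BBO} F. Bethuel, H. Brezis and G. Orlandi, Asymptotics for the Ginzburg-Landau equation in arbitrary dimensions. \emph{J. Funct. Anal.} 186 (2001), 432--520.

\bibitem{BOS} F. Bethuel, G. Orlandi and D. Smets, Convergence of the parabolic Ginzburg-Landau equation to motion by mean curvature. \emph{Ann. of Math.} 163 (2006), 37--163.

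\bibitem{CDO} G. Canevari, F. L. Dipasquale and G. Orlandi, The Yang-Mills-Higgs functional on complex line bundles: $\Gamma$-convergence and the London equation. \emph{Arch. Ration. Mech. Anal.} 247 (2023). Cited with the numbering of arXiv:2206.03327.

\bibitem{Cheng} D. R. Cheng, Instability of solutions to the Ginzburg-Landau equation on $S^n$ and $\mathbb{CP}^n$. arXiv:1911.04097.

\bibitem{Colinet} A. Colinet, Structural descriptions of limits of the parabolic Ginzburg-Landau equation on closed manifolds. \emph{Adv. Differential Equations} 27 (2022).

\bibitem{CJS} A. Colinet, R. L. Jerrard and P. Sternberg, Solutions of the Ginzburg-Landau equations with vorticity concentrating near a nondegenerate geodesic. \emph{J. Eur. Math. Soc.} 27 (2025), 1527--1561.

\bibitem{Danskin} J. M. Danskin, The theory of max-min, with applications. \emph{SIAM J. Appl. Math.} 14 (1966), 641--664.

\bibitem{DP} G. De Philippis and A. Pigati, Non-degenerate minimal submanifolds as energy concentration sets: a variational approach. \emph{Comm. Pure Appl. Math.} 77 (2024). arXiv:2205.12389.

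\bibitem{Federer} H. Federer, \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{JSon} R. L. Jerrard and H. M. Soner, The Jacobian and the Ginzburg-Landau energy. \emph{Calc. Var. Partial Differential Equations} 14 (2002), 151--191.

\bibitem{JSt} R. L. Jerrard and P. Sternberg, Critical points via $\Gamma$-convergence: general theory and applications. \emph{J. Eur. Math. Soc.} 11 (2009), 705--753.

\bibitem{KS} R. V. Kohn and P. Sternberg, Local minimisers and singular perturbations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 69--84.

\bibitem{Le} N. Q. Le, On the second inner variations of Allen-Cahn type energies and applications to local minimizers. \emph{J. Math. Pures Appl.} 103 (2015). arXiv:1408.6481.

\bibitem{MN} F. C. Marques and A. Neves, Morse index and multiplicity of min-max minimal hypersurfaces. \emph{Camb. J. Math.} 4 (2016), 463--511.

\bibitem{MK} J. Marx-Kuo, Second inner variations of energy and index of codimension 2 minimal submanifolds. arXiv:2307.09733.

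\bibitem{Mesaric} J. Mesaric, \emph{Existence of critical points for the Ginzburg-Landau functional on Riemannian manifolds}. Ph.D. thesis, University of Toronto, 2009.

\bibitem{PR} F. Pacard and M. Ritor\'e, From constant mean curvature hypersurfaces to the gradient theory of phase transitions. \emph{J. Differential Geom.} 64 (2003), 359--423.

\bibitem{Stern} D. Stern, Existence and limiting behavior of min-max solutions of the Ginzburg-Landau equations on compact manifolds. \emph{J. Differential Geom.} 118 (2021), 335--371.

\bibitem{SW} A. Szulkin and T. Weth, Ground state solutions for some indefinite variational problems. \emph{J. Funct. Anal.} 257 (2009), 3802--3822.

\bibitem{White} B. White, A strong minimax property of nondegenerate minimal submanifolds. \emph{J. Reine Angew. Math.} 457 (1994), 203--218.

\end{thebibliography}

\end{document}
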